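\documentclass[envcountsame]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\net}{\mathcal{N}}
\newcommand{\NPclass}{\mathsf{NP}}
\newcommand{\TwoExp}{\mathsf{2EXPTIME}}
\newcommand{\Ev}{\mathsf{F}\,}
\newcommand{\Al}{\mathsf{G}\,}
\newcommand{\InfOften}{\mathsf{GF}\,}
\newcommand{\snd}[1]{{!}#1}
\newcommand{\rcv}[1]{{?}#1}
\newcommand{\stopp}{\mathit{stop}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\problembox}[3]{\par\medskip\noindent
  \fbox{\parbox{0.97\textwidth}{\emph{#1}\\
  \textbf{Input:} #2\\ \textbf{Question:} #3}}\par\medskip}

\begin{document}

\title{Synthesis for Liveness in Broadcast Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study distributed synthesis for broadcast networks, in which an unknown number of identical clients exchange messages that may get lost.
The task is to find one controller that each client runs on its own history and that is correct for every number of clients.
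To our knowledge, synthesis against an adversarial environment has so far been solved in this model only for safety.
We solve it for liveness.
Our first problem, \emph{Liveness Synthesis}, has an assumption and a guarantee given as parity conditions.
We prove that it is $\NPclass$-complete and that memoryless controllers suffice.

Our second problem, \emph{LTL Synthesis}, admits all Boolean combinations of statements ``every client satisfies $\varphi$'' with $\varphi$ in linear time temporal logic.
Here finite memory no longer suffices: some specifications can only be met by backing off for longer and longer.
Nevertheless, the problem is decidable and $\TwoExp$-complete, like synthesis for a single process.
The same holds for the question whether a finite-state controller exists.
The proof combines a scheduling argument and a topological dichotomy to reduce networks of all sizes to finitely many $\omega$-regular games.
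\end{abstract}

\section{Introduction}

A protocol for a mobile or ad hoc network has to work without knowing how many clients take part and who is in reach of whom.
Broadcast networks~\cite{DSZ10,DSTZ12} capture this situation.
All clients run the same finite automaton, and a message sent by one of them reaches an arbitrary subset of the others.

Verification is remarkably cheap in this model.
Coverability~\cite{DSTZ12} and synchronization~\cite{Fournier15} can be decided in polynomial time.
Chini, Meyer, and Saivasan~\cite{CMS19} showed that the same is true for liveness and fair liveness, and they derived model checking algorithms for linear time temporal logic (LTL).
These algorithms tell a designer that a protocol is wrong.
They do not tell whether a correct protocol exists, or how to find it.

This is the synthesis problem, and it is the subject of our work.
Some choices of the client are left open, and we look for a \emph{controller} that resolves them.
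Each client runs its own copy of the controller and sees only its own history.
An adversary picks the number of clients, their inputs, the schedule, and the receivers of every message.
Problems of this kind tend to be undecidable, already for two processes~\cite{PR90}, for two processes on a lossy link~\cite{BBFGNS26}, and for parameterized token rings~\cite{JB14}.

Our main result, Theorem~\ref{thm:main}, is that synthesis for broadcast networks is decidable for all Boolean combinations of statements ``every client satisfies $\varphi$'', where $\varphi$ is an LTL formula.
The logic contains both kinds of specifications from~\cite{CMS19}.
It also expresses assumptions on crashes and on fair message delivery, and requirements like agreement and termination.
The problem is $\TwoExp$-complete, so the unbounded number of clients comes at no cost in the complexity class.
The client automaton enters the running time polynomially.

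The main obstacle is that finite-state controllers are not enough.
Suppose that a relay which keeps hearing a message has to keep forwarding it, but that the network has to fall silent once all sources have stopped.
Exponential back-off meets both requirements, and no finite-state controller does (Proposition~\ref{prop:backoff}).
A decision procedure therefore has to account for controllers that win by counting.
We show that the existence of an arbitrary controller and the existence of a finite-state controller can both be decided within the above bound.

The proof has three parts.
A scheduling lemma gives a condition under which finitely many clients can feed each other with messages forever.
A topological argument shows that if they cannot, then the controller can record this fact by marks on its local histories.
Finally, we define finite games in which the marks are moves, and we turn a winning strategy into a controller that backs off along a rapidly growing sequence of thresholds.

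The scheduling lemma alone settles the synthesis counterparts of the two liveness problems from~\cite{CMS19}.
If an assumption and a guarantee are given as parity conditions, memoryless controllers suffice and the problem is $\NPclass$-complete (Theorem~\ref{thm:parity}).
We begin with this result.

\subsubsection*{Related Work}

Local strategies for broadcast networks are due to Bertrand, Fournier, and Sangnier~\cite{BFS15}.
They ask for a strategy under which \emph{some} computation reaches a target, and they prove $\NPclass$-completeness.
Closest to our work is that of Mascle~\cite{Mascle24}, who considers local controllers against an adversarial environment for safety objectives, also for clients with data.
His method is to guess an invariant that decouples the clients and to solve a two-player game.
The set $U$ in Section~\ref{sec:liveness} is an invariant of this kind, and our $\NPclass$-hardness proof is of the type used in these two works.
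Parity games on broadcast networks were studied in~\cite{BFS14}, but with strategies that see the global configuration.

For token rings, synthesis is decidable for properties of a single process~\cite{BJK14} and undecidable for properties of pairs~\cite{JB14}.
For fixed architectures, local specifications were studied in~\cite{MT01}.
Our logic is known as monadic HyperLTL in the verification of population protocols~\cite{WWGS25}.
Two natural extensions of our setting are undecidable.
If delivery is reliable, this already holds for liveness verification~\cite{EFM99}.
If a specification may compare two clients position by position, the problem contains HyperLTL realizability with two universal quantifiers~\cite{FHLST18}, even without messages.

We use several ideas from elsewhere.
Copying clients to supply messages is standard~\cite{DSTZ12}.
Sorting messages by their first and last broadcast follows the forward and backward saturations in~\cite{Fournier15,CMS19}.
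Lemma~\ref{lem:marks} adapts the proof of the Hurewicz-type dichotomy of Kechris, Louveau, and Woodin~\cite{KLW87}.
Obtaining bounds from $\omega$-regular conditions by pumping a finite-state strategy is familiar from finitary and prompt games~\cite{CHH09,KPV09}.

\section{Broadcast Networks}\label{sec:model}

A \emph{broadcast network} is a pair $\net=(D,P)$.
Here $D$ is a finite set of messages.
The \emph{operations} are the sends $\snd{a}$ and receives $\rcv{a}$ for $a\in D$, and an internal operation $\tau$.
The \emph{client} $P=(Q,Q_c,q_0,\delta)$ is a finite automaton with initial state $q_0$ whose transitions $\delta$ are labeled by operations.
The states in $Q_c\subseteq Q$ are \emph{controllable}, and each of them has an outgoing transition.
In all other states the environment chooses.

A \emph{history} is a finite path from $q_0$.
A \emph{controller} $\sigma$ maps each history that ends in $Q_c$ to a transition leaving its last state.
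It is \emph{finite-state} if a finite automaton computes it, and \emph{memoryless} if it depends only on the last state.
Let $\Sigma=\delta\cup\{\bot\}$, where the padding letter $\bot$ has operation $\tau$.
The set $T_\sigma\subseteq\Sigma^\omega$ of \emph{traces} consists of the infinite paths from $q_0$ that follow $\sigma$, and of the \emph{stopped} traces $h\bot^\omega$, where $h$ is a history that follows $\sigma$.
The set $T_\sigma$ is closed: it contains every word all of whose prefixes are prefixes of traces.

We describe computations by the words that the clients execute.
Let $w_1,\dots,w_n$ be infinite words whose letters carry operations.
Client $i$ executes $w_i$ from left to right.
A \emph{run} on these words is a sequence of steps of three kinds.
In an \emph{internal step}, one client executes a $\tau$.
In a \emph{broadcast} of $a$, one client executes $\snd{a}$ and any number of others, possibly none, execute $\rcv{a}$.
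In an \emph{input} of $a$, one or more clients execute $\rcv{a}$ without a sender.
Inputs only serve to describe parts of a network.
A run is \emph{closed} if it has no inputs, and \emph{complete} if every client executes its whole word.

A \emph{computation} under $\sigma$ is a closed complete run on $n\geq 1$ traces from $T_\sigma$.
This is the semantics of~\cite{CMS19}, with a stopped trace for each client that moves only finitely often.
Every closed run on $n\geq1$ traces yields a computation if we replace the unexecuted rest of each trace by $\bot^\omega$.

Two constructions will be used throughout.
A \emph{group} is a set of clients at the same position of the same word.
A group can advance as a whole: one broadcast or input serves a receive for all members, and any other letter is executed by the members in turn.
A group that is about to send $a$ can act as a \emph{reservoir}.
Whenever $a$ is needed elsewhere, a fresh member sends it.
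We \emph{empty} the reservoir by letting the remaining members send to nobody, after which they form a group again.
Second, a run that broadcasts $a$ infinitely often can \emph{supply} $a$ to other clients.
Whenever they need $a$, we advance the run to its next broadcast of $a$ and add them as receivers.

We also use two-player games on finite graphs, played by the controller and the environment.
If the winning condition is $\omega$-regular, one of them has a finite-state winning strategy~\cite{BL69}.
The \emph{nodes} of such a strategy are the pairs of a position and a memory state.
If a play that follows the strategy visits a node twice, then repeating the cycle in between forever gives another play that follows the strategy.
We call this \emph{pumping} the cycle.

\section{Liveness Synthesis}\label{sec:liveness}

A \emph{parity condition} assigns a priority to each transition.
An infinite path satisfies it if the largest priority seen infinitely often is even.
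Let $\psi$ and $\varphi$ be parity conditions.
A computation is \emph{admissible} if each of its traces is stopped or satisfies $\psi$.
A controller is \emph{correct} if, in every admissible computation, each trace is stopped or satisfies $\varphi$.

\problembox{Liveness Synthesis}{A broadcast network $\net$ and parity conditions $\psi,\varphi$.}{Is there a correct controller?}

With $\psi$ trivial, we can ask that no client enters a final state infinitely often.
With $\varphi$ unsatisfiable and $\psi$ a B\"uchi condition, we ask that there is no infinite fair computation.
These are the synthesis versions of the two liveness problems in~\cite{CMS19}.

\begin{theorem}\label{thm:parity}
Liveness Synthesis is $\NPclass$-complete.
If there is a correct controller, then there is a memoryless one.
\end{theorem}

An \emph{order} $\pi=a_1\dots a_d$ is a sequence of distinct messages.
It ranks their operations by
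\[
  \snd{a_1}>\rcv{a_1}>\snd{a_2}>\rcv{a_2}>\dots>\snd{a_d}>\rcv{a_d}.
\]
Orders certify that messages die out.
If no client has a send as the highest operation it executes infinitely often, then $a_1$ is broadcast only finitely often, hence so is $a_2$, and so on.
We need a converse.
A word is \emph{$K$-productive for $\pi$} if it has infinitely many sends of messages in $\pi$ and, for each $\ell$, every infix without sends of $a_1,\dots,a_\ell$ has at most $K$ receives of $a_\ell$.
The following scheduling lemma says that productive words for all orders together keep a network alive.

\begin{lemma}\label{lem:schedule}
For all $K,d\geq1$ there is a number $N$ with the following property.
Let $A$ be a set of $d$ messages, and for each order $\pi$ that lists all of $A$, let $y_\pi$ be $K$-productive for $\pi$.
Then there is a run of at most $N$ clients on suffixes of these words that has infinitely many broadcasts from $A$ and no inputs from $A$.
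\end{lemma}

\begin{proof}
The \emph{interface} of an infinite run is the word that has $\tau$ for each internal step, $\snd{a}$ for each broadcast of $a$, and $\rcv{a}$ for each input of $a$.
Interfaces can themselves be executed by clients.
A run on suffixes of interfaces expands to a run on suffixes of the underlying words, with the same interface.
To see this, replace each client by the clients it stands for, and merge the sets of receivers in each step.

We show the following by downward induction on $i=d,\dots,0$, with numbers $N_i,K_i$ that depend only on $K$ and $d$.
Let $\rho=a_1\dots a_i$ be an order over $A$, and let $B$ be the set of the remaining messages of $A$.
Then there is a run of at most $N_i$ clients on suffixes of the words $y_\pi$ whose interface $z_\rho$ satisfies:
\begin{enumerate}
\item[(a)] it has infinitely many sends from $A$;
\item[(b)] for $\ell\leq i$, an infix without sends of $a_1,\dots,a_\ell$ has at most $K_i$ receives of $a_\ell$;
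\item[(c)] an infix without sends of $a_1,\dots,a_i$ has at most $K_i$ receives from $B$.
\end{enumerate}
For $i=0$, Property (c) says that there are only finitely many inputs from $A$.
A suffix of that run then proves the lemma.
For $i=d$, a single client executes $y_\rho$, and all its receives are inputs.

Let $i<d$ and $K'=K_{i+1}$.
For $b\in B$, call a send in $z_{\rho b}$ \emph{high} if its message occurs in $\rho b$.
By (b) and (c), an infix of $z_{\rho b}$ without high sends has at most $K'$ receives of each message in $\rho b$, and at most $K'$ receives from $B\setminus\{b\}$.
In particular, it has at most $2K'$ receives from $B$.
If some $z_{\rho b}$ has only finitely many high sends, then it has a suffix without receives from $A$, and we take this suffix as $z_\rho$.

Otherwise, let $n=2K'd$.
We form two teams.
Each team has, for every $b\in B$, a group of $n$ clients on $z_{\rho b}$.
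A team is \emph{ready} if each of its groups is about to execute a high send.
We let the first team start at such positions and proceed in rounds.

In a round, one team is ready, and we advance each group of the other team until it is about to execute a high send.
This requires at most $n$ receives from $B$ to be served.
If, for every $b\in B$, the ready group on $z_{\rho b}$ is about to send $b$ itself, we serve these receives from the ready groups as reservoirs.
If not, we serve them by inputs.
Receives of messages outside $B$ are always served by inputs.
At the end of the round, all clients of the ready team that have not yet executed their high send do so.
Then the teams swap roles.

Let $z_\rho$ be the interface of this run.
Property (a) is immediate.
For (b), consider an infix without sends of $a_1,\dots,a_\ell$.
In it, each of the at most $2dn$ clients receives $a_\ell$ at most $K'$ times, so there are at most $2dnK'$ inputs of $a_\ell$.
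For (c), note that a round with an input from $B$ also has a broadcast of a message in $\rho$.
An infix without such broadcasts can therefore have inputs from $B$ only in the first and the last round it meets, and these are at most $2n$.
So we can take $K_i=2dnK'$ and $N_i=2dnN_{i+1}$.
\qed
\end{proof}

For $U\subseteq D$ and an order $\pi$ over a subset of $U$, we define a game $G(U,\pi)$ on the graph $P$.
The controller moves in $Q_c$, and the environment moves elsewhere.
A play ends at the first transition that mentions a message outside $U$.
The controller loses if this is a send and wins if it is a receive.
It also wins plays that end in a state without transitions.
It wins an infinite play if one of the following holds:
\begin{itemize}
\item the play violates $\psi$;
\item operations of $\pi$ occur infinitely often, and the highest of those occurring infinitely often is a receive;
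\item operations of $\pi$ occur only finitely often, and the play satisfies $\varphi$.
\end{itemize}
The last two cases together form a parity condition, so the whole is a Rabin condition of polynomial size.
In Rabin games, the player with the Rabin condition has a memoryless winning strategy if it wins at all, and deciding whether it wins is in $\NPclass$~\cite{EJ88,Klarlund94}.

\begin{lemma}\label{lem:paritygame}
A winning strategy of the controller in $G(U,\pi)$ yields a correct controller.
If a correct controller exists, then the controller wins some $G(U,\pi)$.
\end{lemma}

\begin{proof}
Take a winning strategy, extended arbitrarily to all histories, and an admissible computation under it.
No message outside $U$ is broadcast, since the sender of the first one would have lost its play.
Hence every trace that is not stopped is an infinite play that satisfies $\psi$ and is won by the controller.
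Let $\pi=a_1\dots a_d$.
By induction on $\ell$, the message $a_\ell$ is broadcast only finitely often.
Otherwise some client sends it infinitely often while all higher operations occur finitely often, and this client loses its play.
So all operations of $\pi$ occur finitely often, and every trace that is not stopped satisfies $\varphi$.

Now let $\sigma$ be correct.
Let $U$ be the set of messages broadcast in some computation under $\sigma$.
Let $M$ be the set of messages broadcast infinitely often in some admissible computation, and let $A=U\setminus M$.
Any finite number of receives from $U$ can be served by additional clients that stop afterwards.
Moreover, all of $M$ can be supplied forever by additional admissible computations.
Neither affects admissibility.

Suppose that the environment wins $G(U,\pi)$ for every order $\pi$ that lists $A$, including the empty order if $A=\emptyset$.
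Fix finite-state winning strategies with at most $K$ nodes, and let $y_\pi$ be the play of the strategy for $\pi$ against $\sigma$.
The play does not end with a send outside $U$, because its receives can be served and the message would then belong to $U$.
So $y_\pi$ is infinite, mentions only messages in $U$, and satisfies $\psi$.

If $y_\pi$ had only finitely many operations of $\pi$, all its receives could be served as above.
It would be a trace of an admissible computation, it would satisfy $\varphi$, and the controller would win.
Hence $A\neq\emptyset$, and the highest operation occurring infinitely often in $y_\pi$ is a send.
Suppose an infix of $y_\pi$ has more than $K$ receives of $a_\ell$ and no send of $a_1,\dots,a_\ell$.
Then two of these receives start in the same node.
Pumping the cycle between them gives a play that the controller wins, which is impossible.
So $y_\pi$ is $K$-productive for $\pi$.

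Lemma~\ref{lem:schedule} gives a run on suffixes of the words $y_\pi$ that broadcasts some message of $A$ infinitely often and has inputs only from $M$.
We bring its clients to their starting positions and supply the inputs as above.
The result is an admissible computation, which contradicts the definition of $M$.
\qed
\end{proof}

Lemma~\ref{lem:paritygame} shows that memoryless controllers suffice.
It also gives membership in $\NPclass$, since we can guess $U$ and $\pi$.

For hardness, take a formula in 3-CNF and use its literals as messages.
From $q_0$, the environment can move to a controllable state for any variable.
There the controller sends one of the two literals of the variable and enters a state without transitions.
Alternatively, for any clause, the environment can receive the negations of its three literals in sequence and enter a state with a $\tau$-loop.
Let $\psi$ be trivial, and let $\varphi$ forbid taking the loop infinitely often.
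Controllers are truth assignments, and the loop is reachable exactly if the assignment falsifies a clause.
This completes the proof of Theorem~\ref{thm:parity}.

\section{Sustaining Messages}\label{sec:sustain}

For richer specifications, we have to understand when clients with a prescribed behavior can keep a set of messages alive under an arbitrary controller.
Throughout this section, $\sigma$ is a controller and $M\subseteq D$.
Moreover, $V\subseteq\Sigma^\omega$ is an $\omega$-regular language whose words have only finitely many receives outside $M$, and $X=T_\sigma\cap V$.

We say that $X$ \emph{sustains} $M$ if there is a closed complete run on finitely many suffixes of words in $X$ that broadcasts every message of $M$ infinitely often.
The empty set is always sustained, by the run without clients.
Let $Y(K,\pi)$ be the set of words in $\Sigma^\omega$ that have a $K$-productive suffix for $\pi$.

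A failure to sustain $M$ is a statement about networks of all sizes.
The next lemma extracts from it a condition on single words.

\begin{lemma}\label{lem:marks}
Assume that $X$ does not sustain $M$, and let $K\geq1$.
Then there are a non-empty order $\pi$ over a subset of $M$ and a set $R\subseteq\Sigma^+$ such that every word in $X$ has finitely many prefixes in $R$, and every word in $Y(K,\pi)$ has infinitely many.
\end{lemma}

The idea for the contrapositive is that traces in $X$ can follow a productive word for as long as we like and still return to $V$.
While one half of the network follows productive words, it supplies the other half with the messages needed to make progress towards $V$.

\begin{proof}
In this proof, $\pi$ ranges over the non-empty orders over subsets of $M$.
Call a set of words \emph{$\pi$-small} if it is covered by countably many closed sets that are disjoint from $Y(K,\pi)$.
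Countable unions of $\pi$-small sets are $\pi$-small.

Suppose first that $X$ is $\pi$-small for some $\pi$, with closed sets $C_0,C_1,\dots$.
The \emph{rank} of a finite word is the least $i$ such that it is a prefix of a word in $C_i$, and $\infty$ if there is no such $i$.
Ranks do not decrease when a word is extended.
Let $R$ consist of the non-empty words whose rank is $\infty$ or has increased with the last letter.
Since the $C_i$ are closed, an infinite word has finitely many prefixes in $R$ if and only if it lies in some $C_i$.
So $R$ is as required.

It remains to show that $X$ sustains $M$ if it is not $\pi$-small for any $\pi$.

\smallskip\noindent\emph{Large stems.}
Take a nondeterministic B\"uchi automaton for $V$ that reads no receive outside $M$ once it has visited an accepting state.
It exists because the automaton can guess the last such receive.
A \emph{stem} $\alpha$ is a finite path of the automaton from an initial state to an accepting state, and $u_\alpha$ is the word it reads.
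Let $X_\alpha$ be the set of words in $X$ that have an accepting path extending $\alpha$.

Fix $\pi$, and call $\alpha$ \emph{large} if $X_\alpha$ is not $\pi$-small.
There are countably many stems, and the sets $X_\alpha$ cover $X$.
Hence a large stem exists.
Let $Z$ be the union of the sets $X_\beta$ over all stems $\beta$ that are not large.
It is $\pi$-small.
For a large stem $\alpha$, the set $X_\alpha\setminus Z$ is therefore not $\pi$-small, so its closure contains a word $y_\alpha\in Y(K,\pi)$.
This word extends $u_\alpha$ and receives only messages from $M$ after $u_\alpha$.
It has the following property.
\begin{itemize}
\item[$(*)$] Every prefix of $y_\alpha$ is a prefix of $u_\beta$ for a large stem $\beta$ that properly extends $\alpha$.
\end{itemize}
Indeed, the prefix extends to a word $x\in X_\alpha\setminus Z$.
Take an accepting path on $x$ that extends $\alpha$, and cut it at a sufficiently late accepting state to obtain $\beta$.
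Since $x\in X_\beta\setminus Z$, the stem $\beta$ is large.

If each stem in an infinite sequence of large stems properly extends the previous one, then their words converge to a word in $X$.
The limit is in $V$ because the limit path is accepting, and it is in $T_\sigma$ because this set is closed.

\smallskip\noindent\emph{Batteries.}
There is a number $N'$, depending only on $K$ and $|M|$, with the following property.
Given for each $\pi$ a $K$-productive word for $\pi$ that receives only from $M$, there is a closed run of at most $N'$ clients on suffixes of these words that broadcasts all of $M$ infinitely often.
We call such a run a \emph{battery}.
To build it, assume that we have a closed run that broadcasts all of $M'\subsetneq M$ infinitely often, starting with $M'=\emptyset$.
Apply Lemma~\ref{lem:schedule} to $A=M\setminus M'$.
Interleave the resulting run with the old one, and let the old one supply the inputs.
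This adds a message to $M'$, and we repeat at most $|M|$ times.

\smallskip\noindent\emph{The sustaining run.}
We form two teams.
Each has a squad of $N'$ clients for every $\pi$.
The squad has a current stem $\alpha$ that is large for $\pi$, and its members are at positions of $y_\alpha$ at or after the end of $u_\alpha$.
A team is \emph{charged} if it can perform a battery from its current positions, each member continuing along its word $y_\alpha$.
Since clients may start on suffixes, we can let the first team start charged.

In a round, one team is charged, and we charge the other one as follows.
For each of its squads, with stem $\alpha$, we use $(*)$ to choose a large stem $\beta$ properly extending $\alpha$ such that $u_\beta$ extends the prefixes of $y_\alpha$ reached by all members.
The stem $\beta$ becomes the current one.
We choose a $K$-productive suffix of $y_\beta$ that starts after $u_\beta$, and we take a battery on the suffixes chosen for the squads.
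Then we move the members along $y_\beta$ to the starting positions of this battery.
Members that are not needed move to the end of $u_\beta$.
All receives on the way are from $M$, and the charged team supplies them.
We also advance the charged team until it has broadcast every message of $M$ in this round.
Then the teams swap roles.

The resulting run is closed and broadcasts all of $M$ infinitely often.
Each client executes an entire suffix of the limit word of its squad, and this word is in $X$.
Hence $X$ sustains $M$.
\qed
\end{proof}

For finite-state controllers, the lemma gives a simple criterion.

\begin{lemma}\label{lem:finite}
Let $\sigma$ be finite-state.
Then $X$ sustains $M$ if and only if, for each $a\in M$, some word in $X$ sends $a$ infinitely often.
\end{lemma}

\begin{proof}
The condition is necessary because a run has finitely many clients.
Assume that it holds.
As $X$ is $\omega$-regular, it contains for each $a\in M$ a word $uv^\omega$ with a send of $a$ in $v$.
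If $K$ bounds the lengths of these periods $v$, then the word for $a$ lies in $Y(K,\pi)$ for every order $\pi$ that begins with $a$.
So $X$ meets every $Y(K,\pi)$, and no set $R$ as in Lemma~\ref{lem:marks} exists.
\qed
\end{proof}

\section{LTL Synthesis for Broadcast Networks}\label{sec:ltl}

We label each letter of $\Sigma$ with a set of atomic propositions.
The operations are among the propositions, and a proposition $\stopp$ holds exactly for $\bot$.
LTL formulas are evaluated on traces in the usual way, with $\Ev$ for eventually and $\Al$ for always.
A \emph{specification} $\Phi$ is a Boolean combination of atoms $\forall\varphi_1,\dots,\forall\varphi_r$, where the $\varphi_i$ are LTL formulas.
A computation satisfies $\forall\varphi$ if all its traces satisfy $\varphi$.
We write $\exists\varphi$ for $\neg\forall\neg\varphi$.
A controller is \emph{correct} if all computations under it satisfy $\Phi$.

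Satisfaction under fairness and sparse satisfaction in the sense of~\cite{CMS19} correspond to $\forall(\Ev\stopp\vee\varphi)$ and $\exists(\Al\neg\stopp\wedge\varphi)$.
The premise $\exists\,\Al\neg\stopp$ restricts attention to infinite computations.
The premise $\exists\,\InfOften\snd{a}\to\forall(\Ev\stopp\vee\InfOften\rcv{a})$ says that $a$ is delivered fairly.

\problembox{LTL Synthesis}{A broadcast network $\net=(D,P)$ and a specification $\Phi$.}{Is there a correct controller?}

\emph{Finite-State LTL Synthesis} asks for a correct finite-state controller instead.
The following is our main result.

\begin{theorem}\label{thm:main}
LTL Synthesis and Finite-State LTL Synthesis are $\TwoExp$-complete.
Both can be solved in time $2^{2^{\poly(|\Phi|+|D|)}}\cdot|P|^{O(1)}$.
On positive instances, a correct controller of the respective kind can be computed.
\end{theorem}

We first show that the two problems differ.

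\begin{proposition}\label{prop:backoff}
There is an instance that has a correct controller but no correct finite-state controller.
\end{proposition}

\begin{proof}
Let $D=\{a\}$.
From $q_0$, the environment moves to a \emph{source} state or to a \emph{relay} state.
The source state has a loop $\snd{a}$ labeled $\mathit{src}$.
The relay state is controllable and has two loops, $\rcv{a}$ and $\snd{a}$.
Let
\[
  \Phi\;=\;\forall(\InfOften\rcv{a}\to\InfOften\snd{a})\;\wedge\;
  (\exists\,\InfOften\snd{a}\to\exists\,\InfOften\mathit{src}).
\]
Consider the controller that sends once after receive number $1,2,4,8,\dots$ and otherwise waits to receive.
It satisfies the first conjunct.
Assume that there are $n$ clients and that the sources send only $c$ times in total.
If the computation has a $t$-th broadcast, then $t\leq c+n(1+\log_2t)$.
This bounds $t$, so the second conjunct holds as well.

Under a finite-state controller, the infinite path through the relay state has the form $uv^\omega$.
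If $v$ has no send, a source that feeds one relay forever violates the first conjunct.
Otherwise $v^\omega$ is $|v|$-productive for the order $a$.
By Lemma~\ref{lem:schedule}, finitely many relays can broadcast forever on their own once they are at suitable positions.
A source brings them there and stops, which violates the second conjunct.
\qed
\end{proof}

For every fixed number $n$ of clients, the instance does have a finite-state solution: forward every $(n+1)$-th message.
Hence finite-state synthesis has no cutoff on the number of clients, not even one that depends on the instance.

Both algorithms rest on a description of the violating computations.
A \emph{mode} is a triple $(\nu,U,M)$.
Here $M\subseteq U\subseteq D$, and $\nu\subseteq[1..r]$ is a set such that $\Phi$ is false when exactly the atoms with index in $\nu$ are true.
The \emph{language} $V$ of the mode consists of the words that satisfy $\varphi_i$ for all $i\in\nu$, receive only from $U$, and have only finitely many receives outside $M$.
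A \emph{scenario} is a mode together with an enumeration $a_1,a_2,\dots$ of $U$ and an enumeration $b_1,b_2,\dots$ of $U\setminus M$.
Its \emph{demands} are the following languages:
\begin{enumerate}
\item[(D1)] $V$ itself and, for each $i\notin\nu$, the set of words in $V$ that violate $\varphi_i$;
\item[(D2)] for each $a_\ell$, the set of words in $V$ with a send of $a_\ell$ before which only messages from $\{a_1,\dots,a_{\ell-1}\}$ are received;
\item[(D3)] for each $b_\ell$, the set of words in $V$ with a send of $b_\ell$ after which only messages from $M\cup\{b_{\ell+1},b_{\ell+2},\dots\}$ are received.
\end{enumerate}

\begin{lemma}\label{lem:scenario}
A controller $\sigma$ is incorrect if and only if there is a scenario such that $T_\sigma$ meets each of its demands and $T_\sigma\cap V$ sustains $M$.
\end{lemma}

\begin{proof}
Take a computation that violates $\Phi$.
Let $\nu$ index the atoms it satisfies.
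Let $U$ be the messages it broadcasts, and let $M$ be those it broadcasts infinitely often.
Enumerate $U$ by first broadcast and $U\setminus M$ by last broadcast.
All traces of the computation are in $V$, so the computation itself sustains $M$.
Its traces meet (D1) by the choice of $\nu$.
The senders of the first and last broadcasts meet (D2) and (D3).

Conversely, fix a witness in $T_\sigma$ for each demand, and a run $\eta$ that sustains $M$.
In the witnesses for (D2) and (D3), fix a send as in the demand.
Choose a position $h$ beyond these sends and beyond the starting positions of the clients of $\eta$, such that no witness has a receive outside $M$ from position $h$ on.
Let $g$ be the number of demands plus the number of clients of $\eta$.
Our network has the clients of $\eta$, now at the beginning of their traces, and a group of $gh$ copies of the witness for each demand.
Moving the former to their starting positions and all groups to position $h$ requires at most $gh$ receives to be served.
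So no reservoir will run out.

For $\ell=1,2,\dots$, advance the group for $a_\ell$ to its fixed send, using the groups for $a_1,\dots,a_{\ell-1}$ as reservoirs.
Now every message of $U$ has a reservoir.
Advance the group for each $b_\ell$ to its fixed send, and the clients of $\eta$ to their starting positions.
From here on, $\eta$ supplies $M$ and the groups for the $b_\ell$ are reservoirs for $U\setminus M$.
Empty the reservoirs of (D2), and advance the groups for (D1) and (D2) to position $h$.
Then, for $\ell=1,2,\dots$, empty the reservoir for $b_\ell$ and advance its group to position $h$.
By (D3), this needs only $\eta$ and the reservoirs for $b_{\ell+1},b_{\ell+2},\dots$.

The groups now receive only from $M$.
We advance them in turn forever, interleaved with $\eta$.
The result is a computation whose traces lie in $V$ and include the witnesses for (D1).
It satisfies exactly the atoms indexed by $\nu$, so it violates $\Phi$.
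\qed
\end{proof}

The algorithms use the \emph{trace game} of $P$, which produces one letter of $\Sigma$ per round.
In a controllable state the controller chooses a transition, and in any other state the environment does.
In each round the environment may instead stop the client, and from then on all letters are $\bot$.
Strategies of the controller correspond to controllers $\sigma$, and the words produced under $\sigma$ are those in $T_\sigma$.

\subsubsection*{Finite-State Synthesis}

The \emph{extended demands} of a scenario are its demands and, for each $a\in M$, the set of words in $V$ that send $a$ infinitely often.
A \emph{cover} is a set $\mathcal{L}$ of extended demands that contains at least one extended demand of every scenario.

\begin{lemma}\label{lem:cover}
There is a correct finite-state controller if and only if, for some cover $\mathcal{L}$, the controller wins the trace game with the objective of avoiding all languages in $\mathcal{L}$.
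\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:finite} and~\ref{lem:scenario}, a finite-state controller $\sigma$ is correct if and only if the extended demands disjoint from $T_\sigma$ form a cover.
The objective is $\omega$-regular, so a controller that wins the game has a finite-state winning strategy.
\qed
\end{proof}

\subsubsection*{General Synthesis}

A \emph{plan} consists of a set $\mathcal{L}$ of demands, a set $J$ of modes, and an order $\pi_j$ for each $j\in J$.
We write $V_j$ and $M_j$ for the language and the last component of mode $j$.
We require that $\pi_j$ is a non-empty order over a subset of $M_j$, and that every scenario has a demand in $\mathcal{L}$ or its mode in $J$.
The intention is that the controller avoids $\mathcal{L}$ and prevents each $M_j$ from being sustained.

The \emph{game of a plan} extends the trace game.
In each round, after the letter has been produced, the controller \emph{marks} a set of modes in $J$.
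Then the environment \emph{excuses} a set of modes in $J$.
The \emph{events} of $j$ are being marked and the operations of $\pi_j$.
Being marked is the highest event, and the others are ranked by $\pi_j$.
Mode $j$ is \emph{active} in a round if one of its events occurs.
It is \emph{critical} in a play if it is active infinitely often but excused only finitely often.
The controller wins a play with trace $w$ if one of the following holds.
\begin{enumerate}
\item[(W1)] No mode is critical, $w$ lies in no language of $\mathcal{L}$, and every $j\in J$ with $w\in V_j$ is marked only finitely often.
\item[(W2)] For some critical mode, its highest event that occurs infinitely often is not a send.
\end{enumerate}
This condition is $\omega$-regular.
Intuitively, as long as a mode is not excused, the controller has to back off in that mode.
If the environment never ends the back-off, (W2) releases the controller from its other obligations.
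We show that the games of the plans capture the synthesis problem exactly.

\begin{lemma}\label{lem:complete}
If there is a correct controller, then the controller wins the game of some plan.
\end{lemma}

\begin{proof}
Let $\sigma$ be correct.
There are finitely many plans.
Choose $K\geq1$ such that, in each of their games that the environment wins, it has a winning strategy with at most $K$ nodes.
Let $\mathcal{L}$ be the set of demands disjoint from $T_\sigma$.
Let $J$ be the set of modes $j$ such that $T_\sigma\cap V_j$ does not sustain $M_j$.
For each $j\in J$, Lemma~\ref{lem:marks} with this $K$ gives an order $\pi_j$ and a set $R_j$.
By Lemma~\ref{lem:scenario}, we have defined a plan.

Suppose that the environment wins its game, and fix a winning strategy with at most $K$ nodes.
We play against it by following $\sigma$, and we mark $j$ whenever the current prefix of the trace is in $R_j$.
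The trace $w$ of this play is in $T_\sigma$.
So it avoids $\mathcal{L}$, and each $j$ with $w\in V_j$ is marked finitely often.
Since (W1) fails, some mode $j$ is critical.
Since (W2) fails, its highest event that occurs infinitely often is a send.
In particular, $j$ is marked only finitely often.

Let $\pi_j=a_1\dots a_d$, and consider the suffix of $w$ after the last excuse of $j$.
Suppose that an infix of it has more than $K$ receives of $a_\ell$ and no send of $a_1,\dots,a_\ell$.
Two of these receives occur in rounds that start in the same node, and we pump the cycle between them.
In the resulting play, $j$ is critical.
Its highest event on the cycle is at least $\rcv{a_\ell}$, and hence it is not a send.
So (W2) holds in a play that follows a winning strategy of the environment, which is impossible.

Thus the suffix is $K$-productive for $\pi_j$, and $w\in Y(K,\pi_j)$.
But then $w$ has infinitely many prefixes in $R_j$, and $j$ is marked infinitely often.
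This is a contradiction.
\qed
\end{proof}

For the converse, a client simulates the game and plays the excuses itself.
Backing off in one mode may force it to send in another, and it does not know how far the other clients have advanced.
We resolve both difficulties by a single sequence of thresholds that is shared by all modes and all clients.

\begin{lemma}\label{lem:sound}
From a finite-state winning strategy of the controller in the game of a plan, one can compute a correct controller.
\end{lemma}

\begin{proof}
Let the strategy have $m$ nodes, and number the modes in $J$ as $1,\dots,p$.
If $p=0$, the strategy avoids $\mathcal{L}$ and is correct by Lemma~\ref{lem:scenario}.
So let $p\geq1$.

\smallskip\noindent\emph{The controller.}
We call the numbers $k=1,2,\dots$ \emph{barriers}.
Barrier $k$ belongs to the mode $j$ with $j\equiv k \pmod p$.
When we speak about $k$, we write $a_1\dots a_d$ for the order of its mode.
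Set $e(1)=0$, and define for increasing $k$ and $\ell=1,\dots,d$
\begin{align*}
  s(k,\ell)&=(m+1)\Bigl(e(k)+1+\sum_{\ell'<\ell}t(k,\ell')\Bigr),\\
  t(k,\ell)&=k\cdot\bigl(e(k)+s(k,\ell)\bigr),\\
  e(k+1)&=e(k)+1+\sum_{\ell\leq d}\bigl(s(k,\ell)+t(k,\ell)\bigr).
\end{align*}

At the start of every round, each mode $j$ has a \emph{pending} barrier $k_j$.
Initially, $k_j=j$.
The mode \emph{passes} its barrier in a round if it is marked, or if for some $\ell$ the round contains the $t(k_j,\ell)$-th receive of $a_\ell$ since $k_j$ became pending.
In this case, $k_j+p$ is pending from the next round on.
We excuse $j$ in a round if it passes its barrier, or if a mode $i$ with $k_i<k_j$ is active.

The controller $\sigma$ follows the winning strategy against these excuses.
It is computable.
Each trace in $T_\sigma$ determines a play, and the controller wins this play.

\smallskip\noindent\emph{Bounds.}
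We claim that, in each of these plays and for every barrier $k$,
\begin{enumerate}
\item[(i)] at most $e(k)$ rounds have an active mode whose pending barrier is below $k$;
\item[(ii)] while $k$ is pending, $a_\ell$ is sent at most $s(k,\ell)$ times.
\end{enumerate}
Statement (i) is trivial for $k=1$.
While $k$ is pending, its mode is marked at most once, and $a_\ell$ is received at most $t(k,\ell)$ times.
Hence (i) and (ii) for $k$ imply (i) for $k+1$.
It remains to derive (ii) from (i).

Let $j$ be the mode of $k$, and consider the rounds in which $k$ is pending.
Call such a round \emph{special} if a mode with a smaller pending barrier is active, or some $a_{\ell'}$ with $\ell'<\ell$ is received, or $j$ passes.
Let $c=e(k)+1+\sum_{\ell'<\ell}t(k,\ell')$.
There are at most $c-1$ special rounds apart from the one in which $j$ passes, and that one comes last.
So the other rounds form at most $c$ intervals.
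It suffices to show that each interval has at most $m$ sends of $a_\ell$, since the total is then at most $mc+c=s(k,\ell)$.

Suppose that an interval has more.
Two of the sends occur in rounds that start in the same node, and we pump the cycle between them.
On the cycle, $j$ is active and never excused, so $j$ is critical in the resulting play.
Moreover, $j$ is not marked on the cycle and no $a_{\ell'}$ with $\ell'<\ell$ is received.
Hence the highest event of $j$ on the cycle is a send.

Now let $i\neq j$ be a mode that is active on the cycle.
A mode whose pending barrier is below $k$ at the start of the interval is inactive throughout the interval.
Indeed, its barrier does not change before its first active round, and that round would be special.
So $k_i>k$ throughout the interval, and $i$ is excused in every round in which $j$ is active.
Thus $j$ is the only critical mode, and the pumped play satisfies neither (W1) nor (W2).
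This contradicts that the strategy is winning, and the claim follows.

\smallskip\noindent\emph{Every play of $\sigma$ satisfies (W1).}
A mode that passes infinitely many barriers is excused infinitely often.
A mode that stays at barrier $k$ forever is active at most $e(k+1)$ times, by (i).
So no mode is critical, and the play is won by (W1).
Hence $T_\sigma$ avoids $\mathcal{L}$, and along each trace in $T_\sigma\cap V_j$, mode $j$ is marked only finitely often.

\smallskip\noindent\emph{No $M_j$ is sustained.}
Consider a closed run of $n$ clients on suffixes of traces in $T_\sigma\cap V_j$.
Choose $h$ such that the discarded prefixes and all marks of $j$ lie within the first $h$ rounds of these traces.
Let $k$ be a barrier of $j$ with $k>n$ and $k>p(h+1)$.
A pending barrier grows by at most $p$ per round.
So on each trace, $k$ becomes pending only after round $h$, if at all.
In particular, it can only be passed by receives that take place within the run.

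By (i) and (ii), a client sends $a_\ell$ at most $e(k)+s(k,\ell)$ times before it passes $k$.
Suppose that some client passes $k$, and consider the first step of the run in which this happens.
For some $\ell$, this client has received $a_\ell$ in $t(k,\ell)$ different broadcasts.
None of the senders had passed $k$ at the time.
Therefore
\[
  t(k,\ell)\;\leq\; n\cdot\bigl(e(k)+s(k,\ell)\bigr)
  \;<\;k\cdot\bigl(e(k)+s(k,\ell)\bigr)\;=\;t(k,\ell),
\]
which is impossible.
So no client passes $k$, and $a_1\in M_j$ is broadcast only finitely often.
Hence $T_\sigma\cap V_j$ does not sustain $M_j$.

Every scenario has a demand in $\mathcal{L}$ or its mode in $J$.
By Lemma~\ref{lem:scenario}, the controller $\sigma$ is correct.
\qed
\end{proof}

\subsubsection*{Complexity}

It remains to prove the bounds in Theorem~\ref{thm:main}.
Let $\kappa=|\Phi|+|D|$.
There are $2^{\poly(\kappa)}$ scenarios, and hence $2^{2^{\poly(\kappa)}}$ covers and plans.
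We enumerate them and solve the corresponding games.
This is correct by Lemmas~\ref{lem:cover},~\ref{lem:complete}, and~\ref{lem:sound}.

Each of the $2^{\poly(\kappa)}$ extended demands, including the languages of the modes, is defined by an LTL formula of size $\poly(\kappa)$.
It thus has a deterministic parity automaton with $2^{2^{\poly(\kappa)}}$ states and $2^{\poly(\kappa)}$ priorities~\cite{VW86,Piterman07}.
The product of all these automata still has $2^{2^{\poly(\kappa)}}$ states.
Take as colors the priorities of the individual automata, the operations, and the marks and excuses of the individual modes.
There are $2^{\poly(\kappa)}$ colors.
On the product of a game with the automata, the winner of a play depends only on the set of colors seen infinitely often.

The latest appearance record~\cite{GTW02} turns this into a parity game of size $2^{2^{\poly(\kappa)}}\cdot|P|^{O(1)}$ with $2^{\poly(\kappa)}$ priorities.
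A parity game of size $n$ with $c$ priorities can be solved in time $n^{O(1)}\cdot2^{\poly(c)}$~\cite{CJKLS17}.
This gives the running time in the theorem.
A winning strategy yields the desired controller, directly in the finite-state case and by Lemma~\ref{lem:sound} in the general case.

For the lower bound, let $D=\emptyset$ and $\Phi=\forall(\Ev\stopp\vee\varphi)$.
Every trace is the trace of a computation with one client.
So a controller is correct if and only if it wins the game on the graph $P$ with the LTL objective $\varphi$.
Deciding the winner of such games is $\TwoExp$-hard~\cite{PR89,ALM03}, and finite-state strategies suffice for them.
Hence both problems are $\TwoExp$-hard, and Theorem~\ref{thm:main} follows.

\end{document}
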